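\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LU}{LU}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{\mathsf{N}}
\newcommand{\ket}[1]{|#1\rangle}

\title{The Sample Complexity of Local Unitary Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

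\begin{abstract}
Two multipartite pure states have the same entanglement when they differ by a change of basis at
each site. We determine how many copies of two unknown states are needed to test this relation.
For all $k\ge3$, $d\ge2$ and $\eps\le 1/2$, deciding whether two states of $k$ qudits of dimension
$d$ are local unitary equivalent or $\eps$-far from equivalent takes
$\Theta(kd^2\log k/\eps^2)$ copies. In particular, the answer is $\Theta(d^2/\eps^2)$ for three
parties and $\Theta(n\log n/\eps^2)$ for $n$ qubits. The upper bound is a case of a tolerant
tester for equivalence under an arbitrary compact group. Further consequences include testers for
equivalence under linear optics, for local equivalence of quantum gates, and for local
equivalence of mixed states of low rank.
\end{abstract}

\section{Introduction}

\paragraph{Local unitary equivalence.}
Two pure states $\psi,\varphi\in(\C^d)^{\otimes k}$ are \emph{local unitary (LU) equivalent} if
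$\varphi=(U_1\otimes\cdots\otimes U_k)\psi$ for some unitaries $U_i$. This happens exactly when
each state can be converted to the other by local operations and classical communication
\cite{bprst}, so it is the basic notion of ``same entanglement'' for pure states. The problem of
recognizing LU equivalence has mostly been studied for states with known amplitudes
\cite{grb,rains,kraus}. In an experiment, however, one holds only copies of the two states. In the
language of quantum property testing \cite{mdw}, the problem is then to find the least number of
copies that distinguishes equivalent pairs from pairs that stay at trace distance at least $\eps$
under all local unitaries. Tomography \cite{hayashi} does this with $O(d^k/\eps^2)$ copies. As far
as we know, the optimal number had not been determined for any $k\geq 3$. We determine it in all
three parameters at once.

\begin{theorem}[Theorem \ref{thm:main}, informal]
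For $k\ge3$, testing LU equivalence of two unknown pure states in $(\C^d)^{\otimes k}$ requires,
and can be done with, $\Theta(kd^2\log k/\eps^2)$ copies.
\end{theorem}

The cost thus exceeds the number $kd^2$ of parameters of the group by a factor of $\log k$.
Informally, this is because errors at different sites add up, so each local basis has to be
matched to within about $1/\sqrt k$. On the other hand, there is no logarithm of $d$ or of
$1/\eps$.

\paragraph{State isomorphism.}
Lockhart and Gonz\'alez-Guill\'en \cite{lg} studied equivalence of states under permutations of
qubits. Gheorghiu, Jacobs, Mehraban and Motamedi \cite{gjmm} extended this study to finite groups
and to linear optics. They point to LU equivalence as a natural case, and list infinite groups
among their open directions. Both works concern computational complexity. We count only copies,
and make no claim that our measurements can be implemented efficiently.

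The closest earlier technique is due to Harrow, Lin and Montanaro \cite{hlm}. To decide whether
one of many projective measurements accepts, they average the projectors and compare an eigenvalue
of the average with a fixed threshold. This tests isomorphism under a finite set $S$ of unitaries
at cost $O(\log|S|/\eps^2)$. Applied to a net of the local unitary group, their method gives
$O(kd^2\log(kd/\eps)/\eps^2)$ copies. Our tester also averages projectors, but it uses no net and
no fixed threshold. It works for every compact group, and it tolerates a distance from equivalence
proportional to $\eps$ (Theorem \ref{thm:upper}).

\paragraph{Entanglement spectra.}
For two parties, LU equivalence means that the reduced states have the same spectrum. This case
has an extensive literature. Chen, Wang and Zhang \cite{cwz}, building on O'Donnell and Wright
\cite{ow}, showed that testing maximal entanglement takes $\Omega(d/\eps^2)$ copies, and this is
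also a lower bound for our problem. Recently, Pelecanos, Spilecki, Tang and Wright \cite{pstw}
showed that $o(d^2)$ copies suffice to estimate a spectrum to constant accuracy, Fanizza,
O'Donnell and Wadhwa \cite{fow} showed that $d^{2-o(1)}$ are necessary, and Bakshi, Singh and Tan
\cite{bst} found the optimal rate. It follows that the hypothesis $k\ge3$ in our theorem cannot be
dropped (Section \ref{sec:two}). We know of no earlier lower bound for testing LU equivalence that
grows with $k$.

\paragraph{Polynomial invariants.}
For three or more parties, the role of the spectrum is played by the invariant polynomials, which
separate LU orbits \cite{grb,rains}. Zhang, Xie and Tao \cite{zxt} proposed measuring a family of
such invariants as an operational test of equivalence; see Ma and Shi \cite{mashi} for the limits
of that family. Invariants also govern our lower bound. We show that the advantage of any
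measurement on a natural random instance is bounded by a weighted count of the invariants of each
degree (Lemma \ref{lem:second}).

\paragraph{Overview.}
Section \ref{sec:prelim} fixes notation and states the main theorem.
Section \ref{sec:upper} proves the upper bound. We average a block of swap tests over the group and
measure the resulting observable. The size of the outcome depends on the unknown geometry of the
orbit of $\psi$, so we calibrate it against the same measurement performed on $\psi$ and $\psi$.
The analysis rests on one fact: the tensor powers of the states in a small piece of an orbit lie
close to a subspace of small dimension. Section \ref{sec:lower} proves the lower bound by counting
invariants. Section \ref{sec:consequences} gives applications to other groups, to gates and to
mixed states. Section \ref{sec:variations} discusses one-sided error, two parties and mixed states
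of high rank. An estimate on Haar integrals is deferred to Appendix \ref{app:moments}.

\section{Definitions, Background, and the Main Theorem}\label{sec:prelim}

\subsection{States and Testers}
Hilbert spaces are complex and finite-dimensional, inner products are antilinear in the first
argument, and logarithms are natural. A \emph{state} is a unit vector. For any vector $v$, write
$[v]=vv^\dagger$. The trace distance between two states is
\[
  \delta(\psi,\varphi)=\tfrac12\big\|[\psi]-[\varphi]\big\|_1=\sqrt{1-|\langle\psi,\varphi\rangle|^2}.
\]
It is unitarily invariant and satisfies the triangle inequality. Throughout, $G$ is a closed
subgroup of the unitary group $U(V)$ of a Hilbert space $V$, and
$\delta_G(\psi,\varphi)=\min_{g\in G}\delta(g\psi,\varphi)$. Integrals over compact groups and
spheres use the invariant probability measure. Our main example is
\[
  \LU(k,d)=\{U_1\otimes\cdots\otimes U_k \mid U_i\in U(d)\},\qquad V=(\C^d)^{\otimes k}.
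\]

\begin{definition}[Tester, $\SC(G,\eps)$]
A \emph{$(G,\eps)$-tester with $N$ copies} is a two-outcome measurement on
$V^{\otimes N}\otimes V^{\otimes N}$ that accepts $\psi^{\otimes N}\otimes\varphi^{\otimes N}$ with
probability at least $2/3$ whenever $\delta_G(\psi,\varphi)=0$, and with probability at most $1/3$
whenever $\delta_G(\psi,\varphi)\ge\eps$. Let $\SC(G,\eps)$ be the least $N$ for which a tester
exists.
\end{definition}

\subsection{Symmetric Tensors}
Let $W$ have dimension $D$. The symmetric subspace $\Sym^LW\subset W^{\otimes L}$ has dimension
$D_L=\binom{D+L-1}{L}$. Its projector $\Pi_L$ is the average of the permutations of the tensor
factors, and by Schur's lemma
\begin{equation}\label{eq:schur}
  \int[\psi]^{\otimes L}\,d\psi=\Pi_L/D_L .
\end{equation}

Fix a state $e\in V$. For $0\le j\le N$, let $\iota_{N,j}:\Sym^j(e^\perp)\to V^{\otimes N}$ be the
linear map that places its argument on $j$ of the $N$ factors and $e$ on the others, sums over all
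choices of the $j$ factors, and divides by $\binom Nj^{1/2}$. These maps are isometries with
mutually orthogonal ranges. For $a\in\C$ and $v\perp e$,
\begin{equation}\label{eq:expand}
  (ae+v)^{\otimes N}=\sum_{j=0}^N\binom Nj^{1/2}a^{N-j}\,\iota_{N,j}(v^{\otimes j}).
\end{equation}
If $ae+v$ is a state, the squared norms of the summands form the binomial distribution with
parameters $N$ and $\|v\|^2$.

\subsection{The Growth of a Group}
\begin{definition}[$K_G$, $\kappa(G)$]
For $J\ge1$, let $K_G(J)=\dim\spn\{g^{\otimes J}\mid g\in G\}$. Let $\kappa(G)$ be the least
$J\ge1$ such that $K_G(J)\le\exp(J/10^5)$.

Say that $G$ has \emph{type $(q,n)$} if it is contained in the image of a polynomial map
$\C^q\to\End(V)$ of degree at most $n$, where $q,n\geq 1$.
\end{definition}

For example, $\LU(k,d)$ has type $(kd^2,k)$. Every $G$ has type $((\dim V)^2,1)$, so part 1 of the
next proposition shows that $\kappa(G)$ is finite.

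\begin{proposition}\label{prop:growth}
~
\begin{enumerate}
\item If $G$ has type $(q,n)$, then $\log K_G(J)\le q\,(1+\log(1+nJ/q))$. Consequently, for each
$\eta>0$ there is a constant $C_\eta$ such that $\log K_G(J)\le\eta J$ whenever
$J\ge C_\eta\,q\log(2n)$. In particular $\kappa(G)=O(q\log(2n))$.
\item $K_G$ is nondecreasing.
\item For every real $y\ge\kappa(G)$ there is an integer $J\ge y$ with $K_G(J)\le\exp(2y/10^5)$.
\end{enumerate}
\end{proposition}
\begin{proof}
1: The operator $g^{\otimes J}$ is a polynomial of degree at most $nJ$ in $q$ parameters, so it
lies in the span of the $\binom{nJ+q}{q}$ coefficients of that polynomial. The first claim follows
from $\log\binom mq\le q(1+\log(m/q))$. If $t=J/q\ge1$, we obtain
\[
  \frac{\log K_G(J)}{J}\le\frac{1+\log t}{t}+\frac{\log(2n)}{t},
\]
which is at most $\eta$ once $t/\log(2n)$ is large enough in terms of $\eta$.

2: Let $J<J'$, and suppose $g_1^{\otimes J},\dots,g_m^{\otimes J}$ are linearly independent.
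Choose a linear functional on $\End(V)$ that vanishes at no $g_i$. Applying it to each of the last
$J'-J$ factors shows that the $g_i^{\otimes J'}$ are linearly independent.

3: Since $g^{\otimes(J+J')}=g^{\otimes J}\otimes g^{\otimes J'}$, we have
$K_G(J+J')\le K_G(J)K_G(J')$. Hence $K_G(J)\le\exp(J/10^5)$ for every multiple $J$ of $\kappa(G)$,
and one such multiple lies in $[y,2y]$.
\end{proof}

\subsection{The Main Theorem}
\begin{theorem}[Main Result]\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $k\ge3$, $d\ge2$ and $0<\eps\le1/2$,
\[
  c\,\frac{kd^2\log k}{\eps^2}\;\le\;\SC(\LU(k,d),\eps)\;\le\;C\,\frac{kd^2\log k}{\eps^2}.
\]
\end{theorem}

By part 1 of Proposition \ref{prop:growth}, $\kappa(\LU(k,d))=O(kd^2\log(2k))$. The upper bound is
therefore a special case of the following theorem.

\begin{theorem}\label{thm:upper}
Let $G\subset U(V)$ be a closed subgroup, let $0<\eps\le1$, and put
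\[
  N=\big\lceil\max\{\kappa(G),1000\}/\eps^2\big\rceil .
\]
There is a measurement on $3N$ copies of $\psi$ and $N$ copies of $\varphi$ that
\begin{enumerate}[label=(\roman*)]
\item accepts with probability at least $9/10$ if $\delta_G(\psi,\varphi)\le\eps/500$, and
\item rejects with probability at least $9/10$ if $\delta_G(\psi,\varphi)\ge\eps$.
\end{enumerate}
\end{theorem}

\section{Self-Calibration: The Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Throughout this section, $G$, $\eps$ and $N$ are as in Theorem \ref{thm:upper}, and
$x=N\eps^2$. Thus $x\ge\max\{\kappa(G),1000\}$.

On $V^{\otimes N}\otimes V^{\otimes N}$, consider the $N$ swap tests \cite{bcww} that compare the
$i$th factor of the first register with the $i$th factor of the second. They commute. On
$v=\psi^{\otimes N}\otimes\varphi^{\otimes N}$, the number $F$ of tests that fail is binomial with
parameters $N$ and $\delta^2/2$, where $\delta=\delta(\psi,\varphi)$. Let $P$ be the projector onto
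the event $F\le x/100$. Markov's inequality, applied to $2^{-F}$ and to $F$, gives
\begin{equation}\label{eq:swap}
  \|Pv\|^2\le2^{x/100}(1-\delta^2/4)^N\le e^{x/100}e^{-N\delta^2/4}
  \qquad\text{and}\qquad
  \|v-Pv\|^2\le50\,\delta^2/\eps^2 .
\end{equation}

\begin{definition}[$A$, $X(\psi,\varphi)$]
Put $R_g=g^{\otimes N}\otimes I$ and $A=\int_GR_gPR_g^\dagger\,dg$. Let $X(\psi,\varphi)\ge0$ be
the random eigenvalue obtained by measuring the observable $A$ on
$\psi^{\otimes N}\otimes\varphi^{\otimes N}$.
\end{definition}

The operator $A$ commutes with every $R_g$. It also commutes with every $g^{\otimes2N}$, because
$P$ does. Hence it commutes with $g^{\otimes N}\otimes h^{\otimes N}$ for all $g,h\in G$, and the
law of $X(\psi,\varphi)$ depends only on the orbits of $\psi$ and $\varphi$. By \eqref{eq:swap},
\begin{equation}\label{eq:mean}
  \E\,X(\psi,\varphi)\le e^{x/100}\int_Ge^{-N\delta(g\psi,\varphi)^2/4}\,dg .
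\end{equation}

Fix $\psi$ for the rest of the section, and define
\[
  B(s)=\{g\in G\mid\delta(g\psi,\psi)\le s\},\qquad
  \mu(s)=\int_{B(s)}dg,\qquad
  Z=\int_Ge^{-N\delta(g\psi,\psi)^2/4}\,dg>0 .
\]
We will show that $X(\psi,\varphi)$ is unlikely to be much smaller than $Z$ when $\varphi$ is close
to the orbit of $\psi$, and is likely to be much smaller than $Z$ when $\varphi$ is far from it.
The tester does not know $Z$, but $X(\psi,\psi)$ is a good enough estimate of it.

The first lemma combines two ideas from work on de Finetti theorems: truncating a tensor power to
few excitations, as in Renner \cite{renner}, and replacing a union bound by a dimension count, as
in Christandl, K\"onig and Renner \cite{ckr}. Its point is that the dimension does not depend
on $N$.

\begin{lemma}\label{lem:local}
For every integer $J\ge1$ there is a subspace $S\subset V^{\otimes N}$ with $\dim S\le K_G(J)$
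such that, for every $g\in G$,
\[
  \dist\big((g\psi)^{\otimes N},S\big)^2\le N\delta(g\psi,\psi)^2/J .
\]
\end{lemma}
\begin{proof}
If $J\ge N$, take the span of all the $(g\psi)^{\otimes N}$, whose dimension is at most
$K_G(N)\le K_G(J)$. Suppose $J<N$. Using the maps of \eqref{eq:expand} with $e=\psi$, define
\[
  \Lambda=\sum_{j=0}^J\binom Nj^{1/2}\binom Jj^{-1/2}\iota_{N,j}\,\iota_{J,j}^\dagger ,
  \qquad
  S=\spn\{\Lambda g^{\otimes J}\psi^{\otimes J}\mid g\in G\}.
\]
Then $\dim S\le K_G(J)$. Write $g\psi=a\psi+v$ with $v\perp\psi$, so that
$\|v\|=\delta(g\psi,\psi)$. The vector $a^{N-J}\Lambda(g\psi)^{\otimes J}\in S$ equals the sum of
the terms with $j\le J$ in the expansion \eqref{eq:expand} of $(g\psi)^{\otimes N}$. The squared
norm of the remainder is the probability that a binomial variable of mean $N\|v\|^2$ exceeds $J$.
By Markov's inequality this is at most $N\|v\|^2/J$.
\end{proof}

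We use Lemma \ref{lem:local} twice. First, it limits the growth of the balls $B(s)$.

\begin{lemma}\label{lem:volume}
If $s\ge\eps$, then $\mu(s)\le4\exp(4Ns^2/10^5)\,Z$.
\end{lemma}
\begin{proof}
Take $J$ from part 3 of Proposition \ref{prop:growth} with $y=2Ns^2$, and take $S$ from
Lemma \ref{lem:local}. Then $\dim S\le\exp(4Ns^2/10^5)$. The density matrix
$\rho=\mu(s)^{-1}\int_{B(s)}[g\psi]^{\otimes N}dg$ has weight at least $1/2$ on $S$, so
$1/4\le\dim S\cdot\tr\rho^2$ by the Cauchy--Schwarz inequality. On the other hand,
\[
  \tr\rho^2=\frac1{\mu(s)^2}\int_{B(s)}\int_{B(s)}|\langle g\psi,h\psi\rangle|^{2N}\,dg\,dh
  \le\frac1{\mu(s)}\int_G\big(1-\delta(g\psi,\psi)^2\big)^N\,dg\le\frac Z{\mu(s)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:far}
For every state $\varphi$,
\[
  \int_{\{g\,\mid\,\delta(g\psi,\varphi)\ge\eps\}}e^{-N\delta(g\psi,\varphi)^2/4}\,dg\le e^{-x/5}Z .
\]
In particular, $\mu(\eps)\ge Z/2$.
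\end{lemma}
\begin{proof}
For $i\ge1$, let $E_i=\{g\mid i\eps^2\le\delta(g\psi,\varphi)^2<(i+1)\eps^2\}$. If $h\in E_i$, the
triangle inequality gives $h^{-1}E_i\subset B(2\eps\sqrt{i+1})$. By Lemma \ref{lem:volume}, the
measure of $E_i$ is at most $4\exp(16(i+1)x/10^5)Z\le4e^{0.01ix}Z$. As $x\ge1000$, the integral is
at most
\[
  4Z\sum_{i\ge1}e^{0.01ix-ix/4}\le e^{-x/5}Z .
\]
Taking $\varphi=\psi$ gives $Z\le\mu(\eps)+e^{-x/5}Z$, and hence $\mu(\eps)\ge Z/2$.
\end{proof}

The second use of Lemma \ref{lem:local} bounds the lower tail of $X(\psi,\varphi)$. This is the
key step, since a lower bound on the mean of $X(\psi,\varphi)$ would say nothing about its typical
value.

\begin{lemma}\label{lem:tail}
If $\delta_G(\psi,\varphi)\le\eps/500$, then $\Pr[X(\psi,\varphi)<e^{-x/20}Z]\le1/20$.
\end{lemma}
\begin{proof}
Moving $\varphi$ within its orbit, we may assume $\delta(\psi,\varphi)\le\eps/500$. Put
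$t=e^{-x/20}Z$, and let $Q$ be the spectral projector of $A$ for the interval $[0,t)$. Let
\[
  v=\psi^{\otimes N}\otimes\varphi^{\otimes N},\qquad v_g=R_gv,\qquad w_g=R_gPv .
\]
Since $R_g$ commutes with $Q$, the probability in question equals $\langle v_g,Qv_g\rangle$ for
\emph{every} $g\in G$. It therefore suffices to find one $g$ for which this number is small.

Take $J$ from part 3 of Proposition \ref{prop:growth} with $y=1600x$, and take $S$ from
Lemma \ref{lem:local}. Let $\Pi$ be the projector onto $S\otimes\varphi^{\otimes N}$. Then
$\tr\Pi\le e^{0.032x}$, and $\|v_g-\Pi v_g\|\le1/40$ for all $g\in B(\eps)$. By \eqref{eq:swap},
$\|v_g-w_g\|\le\sqrt{50}/500\le1/70$. Thus
\begin{equation}\label{eq:three}
  \langle v_g,Qv_g\rangle\le|\langle\Pi v_g,Qw_g\rangle|+\tfrac1{40}+\tfrac1{70}
  \le\|\Pi Qw_g\|+0.04\qquad\text{for }g\in B(\eps).
\end{equation}
The vector $w_g$ has norm at most $1$ and lies in the range of the projector $R_gPR_g^\dagger$.
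Hence $[w_g]\le R_gPR_g^\dagger$ and $\int_G[w_g]\,dg\le A$. It follows that
\[
  \int_G\|\Pi Qw_g\|^2\,dg\le\tr(\Pi QAQ)\le t\tr\Pi\le e^{-0.018x}Z .
\]
By Lemma \ref{lem:far}, $\mu(\eps)\ge Z/2$, so some $g\in B(\eps)$ satisfies
$\|\Pi Qw_g\|^2\le2e^{-0.018x}\le10^{-4}$. For this $g$, \eqref{eq:three} gives
$\langle v_g,Qv_g\rangle\le0.05$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Measure $A$ on $\psi^{\otimes N}\otimes\varphi^{\otimes N}$ to obtain $X=X(\psi,\varphi)$. Measure
$A$ on the remaining $2N$ copies of $\psi$ to obtain $Y=X(\psi,\psi)$. Accept if and only if
\[
  X\ge e^{-x/10}\,Y .
\]

(i): Suppose $\delta_G(\psi,\varphi)\le\eps/500$. By Lemma \ref{lem:tail}, $X\ge e^{-0.05x}Z$ with
probability at least $19/20$. By \eqref{eq:mean} and Markov's inequality, $Y\le20e^{0.01x}Z$ with
probability at least $19/20$. When both events occur, $e^{-x/10}Y\le20e^{-0.09x}Z\le X$, and we
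accept.

(ii): Suppose $\delta_G(\psi,\varphi)\ge\eps$. By \eqref{eq:mean} and Lemma \ref{lem:far},
$\E X\le e^{-0.19x}Z$, so $X\le20e^{-0.19x}Z$ with probability at least $19/20$. By
Lemma \ref{lem:tail} applied to the pair $(\psi,\psi)$, we have $Y\ge e^{-0.05x}Z$ with
probability at least $19/20$. When both events occur, $X<e^{-0.15x}Z\le e^{-x/10}Y$, and we
reject.
\end{proof}

\section{Counting Invariants: The Proof of Theorem \ref{thm:main}}\label{sec:lower}

For the lower bound, we compare a random state and a random rotation of it with two independent
random states. The proof has three steps. We first bound the distance between these two ensembles
in terms of invariants. We then estimate the number of invariants. Finally, we turn the ensembles
into instances of the testing problem, with the correct dependence on $\eps$.

\begin{definition}[$a_j$, $\Delta_L$]
Let a compact group $H$ act unitarily on a space $W$ of dimension $D\ge2$. Define
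\[
  a_j=\int_H\big|\tr(h\mid\Sym^jW)\big|^2\,dh
  \qquad\text{and}\qquad
  \Delta_L(H,W)=\sum_{j=1}^L\Big(\frac LD\Big)^{2j}a_j .
\]
\end{definition}

Thus $a_j$ is the dimension of the space of $H$-invariant polynomials on $W$ that are homogeneous
of degree $j$ in the coordinates and of degree $j$ in their conjugates.

The next lemma is a second moment computation. The operator $T$ in its proof is the Berezin
transform of projective space \cite{berezin}. Its eigenvalues are classical, and we include their
short derivation.

\begin{lemma}\label{lem:second}
Let $\psi,\varphi\in W$ and $h\in H$ be independent and uniformly random, and put
\[
  \rho_1=\E\,[\psi]^{\otimes L}\otimes[h\psi]^{\otimes L},\qquad
  \rho_0=\E\,[\psi]^{\otimes L}\otimes[\varphi]^{\otimes L}.
\]
Then $\|\rho_1-\rho_0\|_1^2\le\Delta_L(H,W)$.
\end{lemma}
\begin{proof}
Both density matrices are supported on $\Sym^LW\otimes\Sym^LW$, and by \eqref{eq:schur}, $\rho_0$
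is maximally mixed there. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
  \|\rho_1-\rho_0\|_1^2\le D_L^2\tr(\rho_1-\rho_0)^2=D_L^2\tr\rho_1^2-1 .
\end{equation}
Let $T$ be the integral operator with kernel $D_L|\langle\psi,\psi'\rangle|^{2L}$ on the
phase-invariant $L^2$ functions on the unit sphere of $W$. It has finite rank. Let
$(\pi(h)f)(\psi)=f(h^{-1}\psi)$. Then
\begin{equation}\label{eq:trace}
  D_L^2\tr\rho_1^2
  =D_L^2\iiint|\langle\psi,\psi'\rangle|^{2L}|\langle\psi',h\psi\rangle|^{2L}\,d\psi\,d\psi'\,dh
  =\int_H\tr\big(T^2\pi(h)\big)\,dh .
\end{equation}

The function space is the orthogonal sum of the spaces $\mathcal H_j$ of harmonic polynomials of
bidegree $(j,j)$, for $j\ge0$, and these are pairwise inequivalent irreducible representations of
$U(W)$ \cite[Chapter 12]{rudin}. As $T$ commutes with $U(W)$, it acts on $\mathcal H_j$ by a scalar
$\beta_j$. To compute it, take orthonormal $e_1,e_2\in W$ and the function
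$f(\psi)=\langle e_1,\psi\rangle^j\langle\psi,e_2\rangle^j$, which lies in $\mathcal H_j$. By
\eqref{eq:schur},
\[
  (Tf)(\psi)=\frac{D_L}{D_{L+j}}
  \big\langle\psi^{\otimes L}\otimes e_1^{\otimes j},\;
  \Pi_{L+j}\,(\psi^{\otimes L}\otimes e_2^{\otimes j})\big\rangle .
\]
A permutation contributes $f(\psi)$ to this inner product if it moves all of the last $j$ factors
into the first $L$ positions, and contributes $0$ otherwise. The fraction of such permutations is
$\binom Lj/\binom{L+j}j$. Therefore
\[
  \beta_j=\frac{D_L}{D_{L+j}}\cdot\frac{\binom Lj}{\binom{L+j}j}=\prod_{i=0}^{j-1}\frac{L-i}{D+L+i}.
\]
In particular $\beta_0=1$, $0\le\beta_j\le(L/D)^j$, and $\beta_j=0$ for $j>L$. The right side of
\eqref{eq:trace} equals $\sum_j\beta_j^2\dim\mathcal H_j^H$, where $\mathcal H_j^H$ is the subspace
of $H$-invariants. Since $\dim\mathcal H_0^H=1$ and $\dim\mathcal H_j^H\le a_j$, the lemma follows
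from \eqref{eq:cs}.
\end{proof}

We need two bounds on $a_j$, one for few parties and one for many.

\begin{lemma}\label{lem:count}
~
\begin{enumerate}
\item If $H=U(n)^k$ acts on $W=(\C^n)^{\otimes k}$ with $k\ge2$, then $a_j\le4^j(j!)^{k-2}$.
\item If $W=W_0\otimes\C^M$ with $H$ acting only on $W_0$, and $j\le M$, then
\[
  a_j\le\Big(\frac{(2M)^j}{j!}\Big)^2\int_H|\tr(h\mid W_0)|^{2j}\,dh .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $\tau\in S_j$ and a matrix $u$, let $t_\tau(u)=\tr(\tau\,u^{\otimes j})$, where $\tau$ permutes
the tensor factors. Note that $t_\tau(u\otimes u')=t_\tau(u)\,t_\tau(u')$. The trace of $h$ on
$\Sym^jW$ is the average of $t_\tau(h)$ over $\tau$, so
\begin{equation}\label{eq:minkowski}
  \sqrt{a_j}\le\frac1{j!}\sum_{\tau\in S_j}\|t_\tau\|_{L^2(H)} .
\end{equation}

1: Let $z_\tau\le j!$ be the order of the centralizer of $\tau$. We use the computation of Diaconis
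and Shahshahani \cite{ds}. By Schur--Weyl duality, $t_\tau=\sum_\lambda\chi^\lambda(\tau)s_\lambda$
on $U(n)$. Here $\lambda$ ranges over the partitions of $j$ with at most $n$ parts, $\chi^\lambda$
is the corresponding character of $S_j$, and the Schur functions $s_\lambda$ are orthonormal. Hence
$\int_{U(n)}|t_\tau|^2=\sum_\lambda\chi^\lambda(\tau)^2\le z_\tau$, and so
$\|t_\tau\|_{L^2(H)}\le z_\tau^{k/2}$. The conjugacy class of $\tau$ has $j!/z_\tau$ elements, and
there are at most $2^j$ classes. Thus \eqref{eq:minkowski} gives
$\sqrt{a_j}\le2^j(j!)^{k/2-1}$.

2: Let $h_0$ be the matrix of $h$ on $W_0$, and let $c(\tau)$ be the number of cycles of $\tau$.
Then $t_\tau(h)=M^{c(\tau)}t_\tau(h_0)$. The operator
$\Omega=\int_Hh_0^{\otimes j}\otimes\overline{h_0}^{\otimes j}\,dh$ is an orthogonal projector, so
\[
  \int_H|t_\tau(h_0)|^2\,dh=\tr\big((\tau\otimes\tau)\Omega\big)\le\tr\Omega=\int_H|\tr h_0|^{2j}\,dh .
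\]
Finally, $\frac1{j!}\sum_\tau M^{c(\tau)}=\dim\Sym^j\C^M\le(2M)^j/j!$ because $j\le M$. Substitute
these bounds in \eqref{eq:minkowski}.
\end{proof}

To obtain the factor $1/\eps^2$, we superpose the random states, with amplitude $2\eps$, on a state
fixed by the hidden group. We then use the standard observation that a random relative phase turns
such a superposition into a mixture. We must also check that the independent pairs remain far
apart under the \emph{whole} local unitary group, uniformly in $\eps$. This again follows from a
bound on $K_G$.

\begin{lemma}\label{lem:reduction}
Let $k\ge3$ and $G=\LU(k,d)$. Let $e\in(\C^d)^{\otimes k}$ be a state, and let $W\perp e$ be a
subspace of dimension $D\ge1000k^2d^2$. Let $H\subset G$ be a closed subgroup that fixes $e$ and
preserves $W$, and suppose every scalar of modulus one is the action on $W$ of some element of $H$.
If $L\geq 1$ and $\Delta_L(H,W)\le1/100$, then
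\[
  \SC(G,\eps)\ge\frac L{400\eps^2}\qquad\text{for all }0<\eps\le1/2 .
\]
\end{lemma}
\begin{proof}
For a state $\psi\in W$, put $\widetilde\psi=\sqrt{1-4\eps^2}\,e+2\eps\psi$. Let
$\psi,\varphi\in W$ and $h\in H$ be independent and uniformly random. We consider the input pair
$(\widetilde\psi,\widetilde\chi)$, where either $\chi=h\psi$ or $\chi=\varphi$. In the first case
$\widetilde\chi=h\widetilde\psi$, so the pair is always equivalent.

\emph{In the second case, the pair is $\eps$-far with probability at least $99/100$.}
Fix $\psi$, and suppose $\delta_G(\widetilde\psi,\widetilde\varphi)<\eps$. States $u,u'$ with
$\langle u,u'\rangle\ge0$ satisfy $\|u-u'\|^2\le2\delta(u,u')^2$, and $G$ contains all phases. So
$\|g\widetilde\psi-\widetilde\varphi\|<\sqrt2\,\eps$ for some $g\in G$. Let $\Pi_W$ be the
projector onto $W$. Then $\|\Pi_Wg\widetilde\psi-2\eps\varphi\|<\sqrt2\,\eps$, so the projection of
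$\varphi$ onto the line through $\Pi_Wg\widetilde\psi$ has squared norm greater than $1/2$. Put
$J=kd^2$ and
\[
  S=\spn\{(\Pi_Wg\widetilde\psi)^{\otimes J}\mid g\in G\}\subset\Sym^JW .
\]
This subspace does not depend on $\varphi$, and we have shown that the projection of
$\varphi^{\otimes J}$ onto it has squared norm greater than $2^{-J}$. By \eqref{eq:schur}, the mean
of this squared norm over $\varphi$ is $\dim S/D_J$. Here $D_J\ge(D/J)^J$, and
$\dim S\le K_G(J)\le(3(k+1))^J\leq (4k)^J$ by part 1 of Proposition \ref{prop:growth}. By Markov's
inequality,
\[
  \Pr\big[\delta_G(\widetilde\psi,\widetilde\varphi)<\eps\big]\le(8k^2d^2/D)^J\le1/100 .
\]

\emph{The two cases are hard to distinguish.}
Suppose a tester uses $N<L/(400\eps^2)$ copies. In both cases, the law of $(\psi,\chi)$ is
unchanged when $\psi$ and $\chi$ are multiplied by independent phases; for $\chi=h\psi$ this uses
the hypothesis on scalars. Averaging over the phases removes all cross terms between the summands
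of \eqref{eq:expand}. The average input of the tester is therefore
\[
  \sum_{n,n'=0}^Nb_nb_{n'}\,(\iota_{N,n}\otimes\iota_{N,n'})\,
  \E\big([\psi]^{\otimes n}\otimes[\chi]^{\otimes n'}\big)\,
  (\iota_{N,n}\otimes\iota_{N,n'})^\dagger ,
\]
where $(b_n)$ is the binomial distribution with parameters $N$ and $4\eps^2$. Its mean is less than
$L/100$, so the terms with $\max\{n,n'\}>L$ have total weight at most $2/100$. In every other term,
the expectation is a partial trace of $\rho_1$ in the first case and of $\rho_0$ in the second. By
Lemma \ref{lem:second}, $\frac12\|\rho_1-\rho_0\|_1\le1/20$. Hence the acceptance probabilities in
the two cases differ by at most $1/20+2/100$. But they are at least $2/3$ and at most $1/3+1/100$,
respectively, a contradiction.
\end{proof}

With many parties, $\Delta_L$ will be controlled by the moments
\[
  m_j=\int_{U(d)}|\tr U/d|^{2j}\,dU ,
\]
which are nonincreasing in $j$. The following estimate, proved in Appendix \ref{app:moments}, is
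the source of the factor $\log k$.

\begin{lemma}\label{lem:sum}
There is an absolute constant $p_0$ such that, for all integers $p\ge p_0$ and $d\ge2$, the number
$L=\lfloor pd^2\log p/64\rfloor$ satisfies
\[
  \sum_{j=1}^L\Big(\frac{(2L)^j}{j!}\Big)^2m_j^{\,p}\le\frac1{100}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound follows from Theorem \ref{thm:upper} and Proposition \ref{prop:growth}. For the
lower bound, choose a large absolute constant $k_0$, and then a large absolute constant $d_0$.
Write $\ket0,\dots,\ket{d-1}$ for the standard basis of $\C^d$.

\emph{Case 1: $k\ge k_0$.} Divide the sites into $p=\lfloor k/4\rfloor$ pairs, one flag site, and
$s=k-2p-1\ge2p-1$ remaining sites. With $\Phi=d^{-1/2}\sum_i\ket i\otimes\ket i$, put
\[
  e=\Phi^{\otimes p}\otimes\ket0\otimes\ket0^{\otimes s},\qquad
  W_0=(\C^d\otimes\C^d)^{\otimes p}\otimes\ket1,\qquad
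  W=W_0\otimes(\C^d)^{\otimes s}.
\]
Let $H$ consist of the local unitaries that act as $U_i\otimes\overline{U_i}$ on the $i$th pair, as
$\operatorname{diag}(1,\omega,\dots,\omega)$ on the flag, and as the identity elsewhere, where
$U_i\in U(d)$ and $|\omega|=1$. Then $H$ fixes $e$, preserves $W\perp e$, and contains every phase
on $W$. Let $L$ be as in Lemma \ref{lem:sum} and let $M=d^s$. If $k_0$ is large enough, then
$p\ge p_0$, $D=d^{k-1}\ge1000k^2d^2$, and $1\le L\le p^2d^2\le M$.

We have $D=Md^{2p}$ and $|\tr(h\mid W_0)|/d^{2p}=\prod_{i=1}^p|\tr U_i/d|^2$. So part 2 of
Lemma \ref{lem:count} gives, for $j\le L$,
\[
  \Big(\frac LD\Big)^{2j}a_j\le\Big(\frac{(2L)^j}{j!}\Big)^2m_{2j}^{\,p}
  \le\Big(\frac{(2L)^j}{j!}\Big)^2m_j^{\,p}.
\]
By Lemma \ref{lem:sum}, $\Delta_L(H,W)\le1/100$. Since $L=\Omega(kd^2\log k)$,
Lemma \ref{lem:reduction} gives the desired bound.

\emph{Case 2: $3\le k<k_0$ and $d\ge d_0$.} Let $n=d-1$, $e=\ket0^{\otimes k}$ and
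$W=(\ket0^\perp)^{\otimes k}$. Let $H$ be the group of operators $U_1\otimes\cdots\otimes U_k$ in
which each $U_i$ fixes $\ket0$. It acts on $W$ as $U(n)^k$ acts on $(\C^n)^{\otimes k}$. Put
$L=\lfloor n^2/10\rfloor$. If $d_0$ is large enough, then $L\ge1$ and
$D=n^k\ge(d-1)^3\ge1000k^2d^2$. By part 1 of Lemma \ref{lem:count}, and since $j!\le L^j$ for
$j\le L$,
\[
  \Delta_L(H,W)\le\sum_{j=1}^L\big(4(L/n^2)^k\big)^j\le\sum_{j\ge1}(4/1000)^j\le\frac1{100}.
\]
Lemma \ref{lem:reduction} gives $\SC(\LU(k,d),\eps)=\Omega(d^2/\eps^2)$, which suffices because $k$
is bounded.

\emph{Case 3: $k<k_0$ and $d<d_0$.} Here we only need the bound $\Omega(1/\eps^2)$. Let
$\psi=\ket0^{\otimes k}$ and $\varphi=\sqrt{1-\eps^2}\,\ket0^{\otimes k}+\eps\ket1^{\otimes k}$.
The orbit of $\psi$ consists of product states. The overlap of $\varphi$ with a product state is at
most its largest Schmidt coefficient between the first site and the others, which is
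$\sqrt{1-\eps^2}$. Hence $(\psi,\varphi)$ is $\eps$-far, and a tester must distinguish it from
$(\psi,\psi)$. This requires $1/3\le\delta(\psi^{\otimes N},\varphi^{\otimes N})\le\eps\sqrt N$.
\end{proof}

\section{Consequences of Theorems \ref{thm:main} and \ref{thm:upper}}\label{sec:consequences}

\subsection{Finite groups and linear optics}
If $G$ is finite and nontrivial, then $K_G(J)\le|G|$, and Theorem \ref{thm:upper} gives
$\SC(G,\eps)=O(\log|G|/\eps^2)$. This is the rate of Harrow, Lin and Montanaro \cite{hlm}. For
continuous groups, we obtain the following bounds.

\begin{corollary}
~
\begin{enumerate}
\item LU equivalence of pure states in $\C^{d_1}\otimes\cdots\otimes\C^{d_k}$ can be tested with
$O\big(\sum_id_i^2\log(2k)/\eps^2\big)$ copies.
\item Equivalence of pure states of at most $n$ bosons, or at most $n$ fermions, in $m$ modes under
the mode transformations $U(m)$ can be tested with $O(m^2\log(2n)/\eps^2)$ copies.
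\end{enumerate}
\end{corollary}
\begin{proof}
The first group has type $(\sum_id_i^2,k)$. The second acts on $\bigoplus_{i\le n}\Sym^i\C^m$ or on
$\bigoplus_{i\le n}\bigwedge^i\C^m$, and has type $(m^2,n)$. Apply Proposition \ref{prop:growth}
and Theorem \ref{thm:upper}.
\end{proof}

For bosons, part 2 is the linear optical isomorphism problem of \cite{gjmm}, with copies of the
states as input.

\subsection{Quantum gates}
For unitaries $U,U'$ on $(\C^d)^{\otimes k}$, let
$\delta(U,U')=(1-|\tr(U^\dagger U')/d^k|^2)^{1/2}$, as in \cite{mdw,hlm}.

\begin{corollary}
With $O(kd^2\log(2k)/\eps^2)$ nonadaptive uses of two unknown unitaries $U$ and $U'$, one can
distinguish the case that $U'=gUg'$ for some $g,g'\in\LU(k,d)$ from the case that
$\delta(gUg',U')\ge\eps$ for all $g,g'\in\LU(k,d)$.
\end{corollary}
\begin{proof}
Applying $U$ to half of a maximally entangled state prepares its Choi state $\psi_U$ on $2k$
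qudits. We have $\delta(\psi_U,\psi_{U'})=\delta(U,U')$ and
$\psi_{gUg'}=(g\otimes(g')^\top)\psi_U$. Apply Theorem \ref{thm:upper} to $\LU(2k,d)$.
\end{proof}

\subsection{Mixed states of low rank}
Call density matrices $\rho,\sigma$ on $V=(\C^d)^{\otimes k}$ LU equivalent if
$\sigma=g\rho g^\dagger$ for some $g\in\LU(k,d)$, and $\eps$-far if
$\frac12\|\sigma-g\rho g^\dagger\|_1\ge\eps$ for all such $g$. We use the random purification
channel of Tang, Wright and Zhandry \cite{twz} (see also \cite{pstw2}): for all $r$ and $N$, there
is a quantum channel that, for every $\rho$ of rank at most $r$, maps $\rho^{\otimes N}$ to the
average of $[\psi]^{\otimes N}$ over uniformly random purifications $\psi\in V\otimes\C^r$
of $\rho$.

\begin{corollary}\label{cor:mixed}
LU equivalence of two unknown density matrices of rank at most $r$ can be tested with
$O\big((kd^2\log(2k)+r^2)/\eps^2\big)$ copies. If $k\ge3$, $\eps\le1/2$ and
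$r\le d\sqrt{k\log k}$, the optimal number of copies is $\Theta(kd^2\log k/\eps^2)$.
\end{corollary}
\begin{proof}
Let $G=\LU(k,d)\otimes U(r)$. Then $K_G\le K_{\LU(k,d)}K_{U(r)}$. Applying part 1 of
Proposition \ref{prop:growth} to each factor with $\eta=10^{-5}/2$ gives
$\kappa(G)=O(kd^2\log(2k)+r^2)$. Let $\psi$ and $\varphi$ be any purifications of $\rho$ and
$\sigma$ in $V\otimes\C^r$. If $\rho$ and $\sigma$ are LU equivalent, then
$\delta_G(\psi,\varphi)=0$, because purifications are unique up to $U(r)$. If they are $\eps$-far,
then $\delta_G(\psi,\varphi)\ge\eps$, because the partial trace does not increase trace distance.
So we may apply the purification channel separately to the copies of $\rho$ and of $\sigma$, and
then run the tester of Theorem \ref{thm:upper}. The lower bound is Theorem \ref{thm:main}, since
pure states have rank at most $r$.
\end{proof}

\section{Variations on Theorem \ref{thm:main}}\label{sec:variations}

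\subsection{One-sided error}
The swap test never rejects two equal states, whereas our tester may reject an equivalent pair.
This cannot be avoided, however many copies are used.

\begin{proposition}
Let $k,d\ge2$ and $\eps\le1/2$. No $(\LU(k,d),\eps)$-tester accepts every equivalent pair with
probability $1$.
\end{proposition}
\begin{proof}
Suppose such a tester has $N$ copies and rejection operator $E\ge0$. Let
$\psi=(\ket0^{\otimes k}+\ket1^{\otimes k})/\sqrt2$. The vector
$E\big(\psi^{\otimes N}\otimes((u_1\otimes\cdots\otimes u_k)\psi)^{\otimes N}\big)$ is a polynomial
in the entries of the $d\times d$ matrices $u_i$, and it vanishes when they are all unitary. As
$U(d)$ is Zariski dense in $\C^{d\times d}$, it vanishes identically. Taking each $u_i$ to be the
projector onto $\ket0$, we see that the pair $(\psi,\ket0^{\otimes k})$ is always accepted. But
$\psi$ has distance at least $1/\sqrt2$ from every product state.
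\end{proof}

\subsection{Two parties}\label{sec:two}
For $k=2$ the upper bound $O(d^2/\eps^2)$ still holds, but the lower bound does not. Suppose the
sorted spectra $\alpha,\alpha'$ of the two reduced states are at total variation distance
$\theta$. Aligning the Schmidt bases gives overlap $\sum_i\sqrt{\alpha_i\alpha_i'}\ge1-\theta$. So
an $\eps$-far pair has $\theta\ge\eps^2/2$, while an equivalent pair has $\theta=0$. For fixed
$\eps$, the spectrum estimator of \cite{pstw} thus yields a tester with
$O\big(d^2(\log\log d/\log d)^2\big)$ copies. Our argument does not apply because its hypothesis
$D\ge1000k^2d^2$ cannot be met with two parties.

\subsection{Mixed states of high rank}
Without a rank bound, the cost is exponential in $k$. The maximally mixed state is alone in its
orbit, and testing equality with it takes $\Omega(d^k/\eps^2)$ copies for small $\eps$ \cite{ow}.
On the other hand, Corollary \ref{cor:mixed} gives only $O(d^{2k}/\eps^2)$ at full rank. We have
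not closed this gap.

\begin{question}
What is the sample complexity of LU equivalence for density matrices of rank at most $r$, when
$r$ is much larger than $d\sqrt{k\log k}$?
\end{question}

\appendix
\section{Moments of the Normalized Trace}\label{app:moments}

This appendix proves Lemma \ref{lem:sum}. We use one bound on $m_j$ below the threshold $j=d^2$
and another above it.

\begin{proposition}\label{prop:moments}
Let $d\ge2$.
\begin{enumerate}
\item If $1\le j\le d^2$, then $m_j\le j!/d^{2j}\le(5/8)^j$.
\item If $j\ge d^2$, then $m_j\le(d^2/j)^{d^2/4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
1: The bound $\int|t_\tau|^2\le z_\tau$ from the proof of Lemma \ref{lem:count}, with $\tau$ the
identity, gives $\int|\tr U|^{2j}dU\le j!$. By the AM--GM inequality,
$j!/d^{2j}\le\big((j+1)/(2d^2)\big)^j\le(5/8)^j$.

2: Put $y_i=1-|U_{ii}|^2$. By the Cauchy--Schwarz inequality,
$|\tr U/d|^2\le1-\frac1d\sum_iy_i$, so
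\[
  m_j\le\E\prod_{i=1}^de^{-jy_i/d}.
\]
Given the first $i-1$ columns of $U$, the $i$th column is uniform on the unit sphere of a subspace
of dimension $n=d-i+1$. Thus $|U_{ii}|^2$ is a fixed factor in $[0,1]$ times the squared modulus of
one coordinate of a uniform unit vector in $\C^n$. For $n\ge2$, it follows that $y_i$ dominates a
random variable with density $(n-1)y^{n-2}$ on $[0,1]$. The conditional expectation of
$e^{-jy_i/d}$ is therefore at most
\[
  (n-1)\int_0^\infty y^{n-2}e^{-jy/d}\,dy=(n-1)!\,(d/j)^{n-1}\le(d^2/j)^{n-1}.
\]
The last bound also holds trivially for $n=1$. Multiplying over $n=1,\dots,d$ gives
$m_j\le(d^2/j)^{d(d-1)/2}$, and $d(d-1)/2\ge d^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Let $u_j$ be the $j$th term of the sum, and note that $2L/d^2\le p^2$. We split the sum into three
ranges. Below, ``large $p$'' means larger than an absolute constant.

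If $j\le d^2$, apply the first bound in part 1 of Proposition \ref{prop:moments} to two of the
factors $m_j$, and the second bound to the other $p-2$. This gives
\[
  u_j\le(2L/d^2)^{2j}(5/8)^{j(p-2)}\le\big(p^4(5/8)^{p-2}\big)^j .
\]

If $d^2<j\le\sqrt p\,d^2$, then $(2L)^j/j!\le(2eL/j)^j\le(ep^2)^{\sqrt p\,d^2}$ and
$m_j\le m_{d^2}\le(5/8)^{d^2}$. Since $\log(8/5)>1/4$, for large $p$ we get
\[
  u_j\le\big((ep^2)^{2\sqrt p}(5/8)^p\big)^{d^2}\le e^{-pd^2/4}.
\]

If $j>\sqrt p\,d^2$, then $((2L)^j/j!)^2\le e^{4L}\le p^{pd^2/16}$, while
$m_j^{\,p}\le p^{-pd^2/8}$ by part 2 of Proposition \ref{prop:moments}. For large $p$ we again get
\[
  u_j\le p^{-pd^2/16}\le e^{-pd^2/4}.
\]

The last two ranges together contain at most $L\le p^2d^2$ terms. Hence
\[
  \sum_{j=1}^Lu_j\le\sum_{j\ge1}\big(p^4(5/8)^{p-2}\big)^j+p^2d^2e^{-pd^2/4},
\]
and the right side tends to $0$ as $p\to\infty$, uniformly in $d\ge2$.
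\end{proof}

\end{document}
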